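\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Ld}{\mathcal{L}^{\delta}}
\newcommand{\Lo}{\mathcal{L}^{\circ}}
\newcommand{\Id}{\mathbf{I}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Force on fibers with free ends and junctions]{Accuracy of slender body theory for the force on fibers with free ends and junctions}
\author{Claude}
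\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slender body inverse problem, in which the velocity of a thin body in Stokes flow is prescribed and the force is unknown, for curved fibers with free ends and for finite networks of such fibers. The fibers may be blunt or tapered, and their tips and junctions may have any shape. We prove that a regularized slender body equation gives the drag on a blunt fiber of radius $\epsilon$ with error $O(\epsilon/\abs{\log\epsilon})$, and that no theory which ignores the shape of the tips can do better. For spheroidal ends the error is $O(\epsilon^2\abs{\log\epsilon}^3)$. The force density is approximated in $L^2$ to within the square root of these bounds. We also determine the force near the ends and junctions. At distance $d$ from a point where $m$ untapered fibers meet, it is to leading order the value predicted by resistive force theory multiplied by $(\log(d/\epsilon)/\abs{\log\epsilon})^{m/2-1}$, whatever the angles between the fibers. The force is therefore amplified by an unbounded factor near a blunt end and screened near a junction.
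\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin fiber moving through a viscous fluid is usually modeled as a curve carrying a force density. Slender body theory \cite{batchelor,johnson,KR} relates this density to the velocity of the curve by a one-dimensional integral equation. Mori, Ohm and Spirn justified the theory for the forward problem, in which the force is given, first for closed fibers \cite{closed} and then for fibers with free ends \cite{free}.

Many uses of the theory go the other way. To compute the drag on a fiber, or the force exerted by a flagellum with a known beat, one prescribes the velocity. Mori and Ohm \cite{inverse} call this the \emph{slender body inverse problem}. The classical integral operator loses invertibility at wavenumbers of order $1/\epsilon$, where $\epsilon$ is the radius \cite{gotz}, and has to be regularized. For a straight periodic cylinder, it is proved in \cite{inverse} that both spectral truncation and the $\delta$-regularization of Tornberg and Shelley \cite{TS} give the force with error $O(\epsilon)$ for $H^1$ velocities and $O(\epsilon^2)$ for $H^2$ velocities. The proof uses explicit eigenvalues.

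Physical fibers have ends, and ends are a more serious obstacle for the inverse problem than for the forward one. The estimate of \cite{free} assumes spheroidal ends and a force that vanishes there at least as fast as the radius. When the velocity is prescribed, the force cannot be chosen, and it does not vanish. Many fibers, moreover, are cylinders rather than spheroids. The classical equation is singular at their ends, which computations often avoid by tapering the radius artificially \cite{MMD}.

In this paper we give an error analysis of the inverse problem for curved fibers with ends. The same argument covers several fibers, kinked fibers, and branched networks. We obtain an algebraic error bound, which is optimal for blunt ends, and the leading order force near every end and junction. The main step is an analysis of the one-dimensional equation over the roughly $\abs{\log\epsilon}$ dyadic scales between the size of a tip and the length of the fiber. Each scale changes the force slightly, and these changes accumulate to a power of a logarithm.

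The closest rigorous results, apart from \cite{free,inverse}, concern closed fibers. These are the error bound for a rigid loop in \cite{rigid}, the limit dynamics of several rigid loops in \cite{HPS}, the decomposition of the slender body map about a curved loop in \cite{ohmFB}, and the theory of the Laplace equation outside a thin tube in \cite{MNP}. For Stokes flow with spheroidal ends there are the formal expansions of Geer \cite{geer} and Johnson \cite{johnson}. The scalar analogue of a blunt end is Maxwell's problem of the charge on a thin straight cylinder \cite{maxwell,jackson}. The square root of a logarithm found below for such an end also appears in the harmonic measure of the tip of a segment in $\mathbb Z^3$ \cite[\S2.4]{lawler}. The probabilistic argument there has no counterpart for the Stokes equations. We know of no earlier rigorous result on the force at a blunt end or a junction in Stokes flow.

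\subsection{Slender body PDE and slender body theory}

Let $\Gamma\subset\R^3$ be a finite union of smooth embedded arcs, called edges. Each edge is parameterized by arclength as $X:[0,l]\to\R^3$, with unit tangent $t$. Edges meet only at their endpoints, called vertices, and the edges leaving a vertex have distinct directions. We write $m(q)$ for the number of edges at the vertex $q$, and $m_*=\min_q m(q)$. A free end has $m=1$. We use $s$ for a point of $\Gamma$ and set $d(s)=\min(s,l-s)$.

Fix $\alpha\in[0,\frac12]$. The radius along each edge is
\[
r(s)=\epsilon\,\big(s(l-s)\big)^\alpha b(s),\qquad b\in C^\infty[0,l],\quad b>0 .
\]
Thus $\alpha=0$ describes blunt fibers and $\alpha=\frac12$ describes spheroidal ends. Set
\[
\beta=1-\alpha,\qquad \eta=\epsilon^{1/\beta},\qquad L=\abs{\log\epsilon},\qquad \Lambda(s)=1+\beta\log\big(d(s)/\eta\big).
\]
The length $\eta$ is the size of a tip, where $r$ is comparable to $d$. For $d\ge\eta$ we have $\Lambda=\log(d/r)+O(1)$, and $\Lambda$ increases from $1$ at the tip to $L+O(1)$ in the interior.

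Let $R\ge R_0$ be fixed, where $R_0$ is a large constant depending on $\Gamma,\alpha,b$. Define
\[
T=\{X(s)+r(s)\xi:\ d(s)\ge R\eta,\ \xi\perp t(s),\ \abs\xi\le1\},\qquad
\Sigma^+=T\cup\bigcup_q\overline{B(q,2R\eta)} .
\]
An \emph{admissible body} is any compact set $\Sigma$ with $T\subset\Sigma\subset\Sigma^+$. Nothing is assumed about its shape near the vertices. Cylinders with flat or rounded caps and prolate spheroids are admissible.

Let $\nu(s,\theta)=\cos\theta\, n_1(s)+\sin\theta\, n_2(s)$, where $n_1,n_2$ is a smooth orthonormal normal frame, and let $Y=X+r\nu$. Put $\Gamma_\epsilon=\{d\ge3R\eta\}$ and let $\mc W=\{Y(s,\theta):s\in\Gamma_\epsilon\}$ be the fiber surface over $\Gamma_\epsilon$. The mean of a field $h$ around the fiber is $\overline h(s)=\fint h(Y(s,\theta))\,d\theta$.

The data consist of a centerline velocity $u\in H^1(\Gamma)$, continuous at the vertices, and a body velocity $h\in H^1(\Sigma^+)$. We require that $\overline h=u$ on $\Gamma_\epsilon$, that $\dive h=0$ in the balls $B(q,2R\eta)$, and that
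\[
[h]:=\norm{u}_{H^1(\Gamma)}+\frac1\epsilon\bigg(\int_{\Sigma^+}\abs{\nabla h}^2+\int_{\mc W}r\abs{\nabla_{\rm tan}h}^2dS\bigg)^{1/2}<\infty .
\]
There are two main examples. The first is the fiber integrity condition of \cite{closed,inverse}. Here $h=u(s)$ on each cross section over $\Gamma_\epsilon$, $h=u(q)$ in the ball at $q$, and $h$ is interpolated linearly over $\frac52R\eta\le d\le3R\eta$. Then $[h]\le C\norm u_{H^1}$. The second is a rigid motion $h=V+\Omega\times y$, for which $[h]\le C(\abs V+\abs\Omega)$.

The flow $(U_h,p)$ solves
\begin{equation}\label{PDE}
-\Delta U+\nabla p=0,\quad \dive U=0\quad\text{in }\R^3\setminus\Sigma,\qquad U=h\ \text{ on }\Sigma,\qquad U\to0\ \text{ at infinity}.
\end{equation}
Precisely, let $D^{1,2}=\{U\in L^6(\R^3):\nabla U\in L^2\}$ and let $E(U)$ be the symmetric gradient. Then $U_h$ minimizes $\int\abs{E(U)}^2$ among $U\in D^{1,2}$ that equal $h$ a.e.\ on $\Sigma$ and are divergence free a.e.\ off $\Sigma$. The pressure is taken in $L^2(\R^3\setminus\Sigma^+)$. We are interested in
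\[
f_\epsilon(s)=\int_0^{2\pi}(\sigma n)\,\mc J(s,\theta)\,d\theta,\qquad
\mc B(h,k)=2\int_{\R^3\setminus\Sigma}E(U_h):E(U_k).
\]
Here $\sigma=2E(U_h)-p\Id$, the normal $n$ points into the body, and $\mc J$ is the surface element. Thus $f_\epsilon$ is the force per unit length. For a Lipschitz body with connected exterior, $\mc B(h,k)=\int_{\p\Sigma}\sigma n\cdot k$ is the work of the surface force, tips included, against a second velocity $k$. Rigid motions $k$ give the drag and the torque.

We now define the one-dimensional theory. Let
\[
G_a(y)=\frac{(\abs y^2+2a^2)\Id+yy^{\rm T}}{8\pi(\abs y^2+a^2)^{3/2}},\qquad Q(s)=\frac{\Id+tt^{\rm T}}{4\pi}.
\]
Then $G=G_0$ is the Stokeslet and $G_a$ is the regularized Stokeslet of \cite{CFM}. For fixed $\delta>\sqrt e$, set
\begin{equation}\label{model}
\begin{gathered}
\Ld f(s)=\big(\log\delta-\tfrac12\big)Q(s)f(s)+\int_\Gamma\mc G(s,s')f(s')\,ds',\\
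\mc G(s,s')=G_{a(s,s')}\big(X(s)-X(s')\big),\qquad a(s,s')^2=\tfrac12\delta^2\big(r(s)^2+r(s')^2\big).
\end{gathered}
\end{equation}
This operator depends only on $\Gamma$, $r$ and $\delta$. It is invertible on $L^2(\Gamma)$ by Proposition \ref{prop:coercive}. Resistive force theory is the cruder approximation $f\approx L^{-1}Q^{-1}u$.

\begin{remark}
Adding a local term to a regularized kernel is the device of \cite{TS}; see \cite{ACOOT,CN,ohmreg} for related models. On a straight fiber of constant radius, the tangential part of \eqref{model} is that of the $\delta$-regularization in \cite{inverse}, and the threshold $\sqrt e$ is the same. The normal part of the kernel is different. We use \eqref{model} because it stays positive definite for every centerline and radius function.
\end{remark}

\subsection{Main results}

In what follows, constants depend only on $\Gamma,\alpha,b,\delta,R$, and $\epsilon$ is small in terms of these. In particular they do not depend on the admissible body. Define $\rho>0$ by
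\[
\rho^2=\begin{cases}\epsilon^{1/\beta}L^{-m_*/\beta},&0\le\alpha<\frac12,\\ \epsilon^2L^3,&\alpha=\frac12.\end{cases}
\]

\begin{theorem}[Error estimate]\label{thm:err}
Let $\Sigma$ be admissible, let $(h,u)$ and $(k,v)$ be data as above, and let $f=(\Ld)^{-1}u$. Then
\begin{align}
\bigg|\mc B(h,k)-\int_\Gamma f\cdot v\,ds\bigg|&\le C\rho^2\,[h]\,[k],\label{work}\\
\norm{f_\epsilon-f}_{L^2(\{d\ge4R\eta\})}&\le C\rho\,[h].\label{L2}
\end{align}
\end{theorem}

For a blunt fiber $\rho^2=\epsilon/\abs{\log\epsilon}$. For spheroidal ends, \eqref{work} gives, in weak form and up to logarithms, the second order accuracy that Johnson \cite{johnson} predicted for the classical theory.

\begin{corollary}[Rigid bodies]\label{cor:rigid}
Suppose $\Gamma$ is not contained in a line. Let $\mc R$ be the $6\times6$ resistance matrix of $\Sigma$, and let $\mc R^\delta$ be the one computed from \eqref{model}. Then
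\[
(1-CL\rho^2)\,\mc R^\delta\le\mc R\le(1+CL\rho^2)\,\mc R^\delta .
\]
In particular, the velocity of a curved blunt fiber under a given force and torque is predicted with relative error $O(\epsilon)$.
\end{corollary}

The next result describes the true force near a vertex.

\begin{theorem}[Force near ends and junctions]\label{thm:vertex}
Let $q$ be a vertex, let $\gamma=m(q)/(2\beta)$, and define
\begin{equation}\label{law}
f^*(s)=\Big(\frac{\Lambda(s)}L\Big)^{\gamma-1}\,\frac{Q(s)^{-1}u(s)}L .
\end{equation}
For $4R\eta\le D\le c$, let $S_D$ be the set of points near $q$ with $D\le d\le2D$, and let $\Lambda_D=1+\beta\log(D/\eta)$. Then
\begin{equation}\label{vertexest}
\bigg(\fint_{S_D}\abs{f_\epsilon-f^*}^2\bigg)^{1/2}\le C\bigg(\frac1L\Big(\frac{\Lambda_D}L\Big)^{\gamma-1}\frac{1+\log\Lambda_D}{\Lambda_D}+\frac\rho{\sqrt D}\bigg)[h].
\end{equation}
The term $\rho/\sqrt D$ may be dropped if $\alpha<\frac12$ and $m(q)=m_*$. It may also be dropped at any vertex when $D\ge\eta L^{2\gamma+7}$.
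\end{theorem}

When $u(q)\ne0$, the first term on the right is a relative error of order $(1+\log\Lambda_D)/\Lambda_D$. At a blunt end, therefore,
\[
f_\epsilon\approx\frac{4\pi\,(\Id-\frac12tt^{\rm T})\,u}{\sqrt{\abs{\log\epsilon}\,\log(d/\epsilon)}}\qquad\text{for }\epsilon\ll d\ll1 .
\]
Near the tip this exceeds resistive force theory by a factor of order $\abs{\log\epsilon}^{1/2}$. At a free end the exponent $\gamma-1$ vanishes only for $\alpha=\frac12$, which singles out spheroidal ends. For untapered fibers, the correction factor is $1$ at a corner, $(\Lambda/L)^{1/2}$ at a triple junction, and $\Lambda/L$ at a crossing.

The exponent has a simple origin. Let $F(d)$ be the velocity of the vertex relative to the flow induced there by the parts of the body farther away than $d$. At scale $d$ the force is roughly $Q^{-1}F/\Lambda$, and each edge induces the velocity $Qf/(2d)$ per unit length at the vertex. The matrices $Q$ cancel, so the angles drop out and $dF/d\log d\approx mF/(2\Lambda)$. Section \ref{sec:vertexproof} makes this precise.

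The law \eqref{law} also explains the size of $\rho$, and it shows that \eqref{work} cannot be improved.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\alpha<\frac12$, let $m(q)=m_*$, and let $u_0$ be a constant unit vector. There is $K\ge R_0$ with the following property for small $\epsilon$. If $\Sigma_1$ is admissible with $R=R_0$ and $\Sigma_2=\Sigma_1\cup\overline{B(q,K\eta)}$, then
\[
\mc B_{\Sigma_2}(u_0,u_0)-\mc B_{\Sigma_1}(u_0,u_0)\ge\rho^2 .
\]
\end{theorem}

Both bodies are admissible with $R=K$. Any approximation of the drag that depends only on $\Gamma$ and $r$ is thus in error by at least $\rho^2/2$ for one of them. We do not claim that \eqref{L2} is optimal, nor that the power of $L$ is optimal when $\alpha=\frac12$. Our constants are not uniform as two edges approach each other or as an angle closes.

The proofs rest on three lemmas. For $\varphi\in H^1_0(\Gamma_\epsilon)$, extended by zero, let
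\[
\norm\varphi_*^2=\int_{\Gamma_\epsilon}\Big(\frac rd\Big)^2\Lambda^2\big(\abs\varphi^2+d^2\abs{\p_s\varphi}^2\big)\,ds .
\]
Fix a smooth cutoff $\chi$ with $\chi=0$ for $d\le3R\eta$, $\chi=1$ for $d\ge4R\eta$, and $\abs{\p_s\chi}\le C/\eta$.

\begin{lemma}[Solution of the regularized equation]\label{lem:1D}
Let $\norm u_{H^1}\le1$ and $f=(\Ld)^{-1}u$. For $2\eta\le D\le c$,
\begin{equation}\label{1Dlaw}
\bigg(\fint_{S_D}\abs{f-f^*}^2\bigg)^{1/2}\le\frac CL\Big(\frac{\Lambda_D}L\Big)^{\gamma-1}\frac{1+\log\Lambda_D}{\Lambda_D},
\end{equation}
with $C,c$ independent of $R$. Moreover,
\begin{equation}\label{starbound}
\norm{\chi f}_*+\norm{(1-\chi)f}_{L^2}\le C\rho .
\end{equation}
\end{lemma}

To pass to three dimensions, we spread a force $\varphi(s)$ uniformly around each circle $Y(s,\cdot)$, as in the formal derivation of \cite{KL}. This produces the flow
\[
U^\varphi(y)=\int_\Gamma\fint G\big(y-Y(s,\theta)\big)\varphi(s)\,d\theta\,ds
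\]
in all of $\R^3$, with pressure $p^\varphi\in L^2(\R^3)$. Let $\Lo\varphi=\overline{U^\varphi}$.

\begin{lemma}[Flow inside the body]\label{lem:inside}
For $\varphi\in H^1_0(\Gamma_\epsilon)$,
\[
\norm{\nabla U^\varphi}_{L^2(\Sigma^+)}+\norm{p^\varphi}_{L^2(\Sigma^+)}\le C\norm\varphi_* .
\]
\end{lemma}

\begin{lemma}[Difference of the two operators]\label{lem:diff}
For $\varphi,\psi\in H^1_0(\Gamma_\epsilon)$,
\[
\big\|(\Ld-\Lo)\varphi\big\|_{L^2(\Gamma_\epsilon)}\le C\norm\varphi_*,\qquad
\big|\langle(\Ld-\Lo)\varphi,\psi\rangle\big|\le C\norm\varphi_*\norm\psi_* .
\]
\end{lemma}

Section \ref{sec:1D} treats the one-dimensional equation and proves Lemma \ref{lem:1D}. Section \ref{sec:3D} proves Lemmas \ref{lem:inside} and \ref{lem:diff} and then the main results. Appendix \ref{app:straight} contains two computations for the straight cylinder, and Appendix \ref{app:ext} contains a uniform extension lemma.

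\section{The regularized slender body equation}\label{sec:1D}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for two-sided bounds. The symbols $d',r',X'$ denote values at $s'$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Gamma)$.

\subsection{Preliminaries: kernel bounds and solvability}

By definition,
\[
r\asymp\epsilon d^\alpha,\qquad \abs{\p_s^kr}\lesssim rd^{-k},\qquad r/d\asymp(\eta/d)^\beta .
\]
On a single edge $\abs{X-X'}\asymp\abs{s-s'}$, while $\abs{X-X'}\gtrsim d+d'$ for points on different edges. Hence, for any fixed $c>0$,
\begin{equation}\label{sep}
\abs{X-X'}\gtrsim d+d'\quad\text{unless $s,s'$ lie on one edge and }\abs{s-s'}\le cd .
\end{equation}
By Hilbert's inequality, the kernel $(d+d')^{-1}$ is bounded on $L^2(\Gamma)$. We also use
\begin{equation}\label{Gbounds}
\abs{\nabla^j\p_{a^2}^iG_a(y)}\lesssim(\abs y+a)^{-1-j-2i},\qquad\abs{G_a(y)-G(y)}\lesssim a^2\abs y^{-3}.
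\end{equation}

Suppose $s$ and $s'=s+z$ lie in an interval of one edge on which $d$ varies by a bounded factor and $d\gtrsim\eta$. Then $a\asymp r\lesssim d$, and
\begin{align}
\mc G(s,s')&=\frac{Q(s)}{2(\abs z+r)}+O\Big(\frac r{(\abs z+r)^2}+\frac1d\Big),\label{K1}\\
\abs{(\p_s+\p_{s'})\mc G}&\lesssim\frac1{d(\abs z+r)},\qquad
\abs{\p_s\big[(s'-s)\mc G\big]}\lesssim\frac{r^2}{(\abs z+r)^3}+\frac1d .\label{K2}
\end{align}
To see this, write $X'-X=z\tau(s,z)$, where $\tau$ is smooth, $\abs\tau\asymp1$ and $\tau(s,0)=t(s)$. The first derivatives of $a(s,s')$ are $O(r/d)$, and $G(zt)=Q/(2\abs z)$. With \eqref{Gbounds}, this gives \eqref{K1} and the first bound in \eqref{K2}. For the second, homogeneity gives $z\mc G=\Psi(z/a,\tau)$ with $\Psi(x,\tau)=xG_1(x\tau)$. Here $\Psi$ and $\nabla_\tau\Psi$ are bounded, and $\abs{\p_x\Psi}\lesssim(1+\abs x)^{-3}$.

\begin{proposition}\label{prop:coercive}
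The operator $\Ld$ is bounded and symmetric on $L^2(\Gamma)$, and
\begin{equation}\label{coercive}
\langle\Ld\varphi,\varphi\rangle\ge\frac{\log\delta-\frac12}{4\pi}\norm\varphi_{L^2}^2 .
\end{equation}
If $\varphi$ is supported in $\{d\le K\eta\}$, then $\norm{\Ld\varphi}_{L^2}\le C_K\norm\varphi_{L^2}$ uniformly in $\epsilon$.
\end{proposition}

\begin{proof}
Since $a^2\ge\delta^2rr'$, we have $\abs{\mc G}\lesssim(rr')^{-1/2}$, so $\mc G$ is a Hilbert--Schmidt kernel. Because $\int_{d\le2K\eta}ds/r\lesssim K^\beta$, its Hilbert--Schmidt norm on $\{d\le2K\eta\}$ is bounded uniformly in $\epsilon$. For $d\ge2K\eta$ and $d'\le K\eta$ we use \eqref{sep} and Hilbert's inequality. This proves the last claim.

For \eqref{coercive} it suffices to show that $\mc G$ is positive semidefinite. We have
\[
8\pi G_a(y)=(\Id\Delta-\nabla\nabla)\sqrt{\abs y^2+a^2}
=\frac1{2\sqrt\pi}\int_0^\infty e^{-\lambda a^2}\,(\nabla\nabla-\Id\Delta)e^{-\lambda\abs y^2}\,\frac{d\lambda}{\lambda^{3/2}} .
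\]
The Fourier transform of $(\nabla\nabla-\Id\Delta)e^{-\lambda\abs y^2}$ is a positive multiple of $\abs k^2\Id-kk^{\rm T}\ge0$. Also, $e^{-\lambda a(s,s')^2}=e^{-\lambda\delta^2r^2/2}e^{-\lambda\delta^2r'^2/2}$. Thus each $\lambda$ contributes a positive semidefinite kernel.
\end{proof}

\subsection{Estimates on a single scale}

Fix $s_0$ with $d_0=d(s_0)\ge\eta$, and let $\Lambda_0=\Lambda(s_0)$. For $k=1,\dots,4$ put
\[
I_k=\{\abs{s-s_0}\le kd_0/8\},\qquad\norm g_k^2=\frac1{d_0}\int_{I_k}\abs g^2 .
\]

\begin{lemma}\label{lem:local}
For $\psi\in H^1(I_4)$ and $0<\vartheta\le1$,
\begin{equation}\label{consist}
\big\|\Ld(1_{I_4}\psi)-\Lambda_0Q\psi\big\|_3\lesssim(1+\abs{\log\vartheta})\norm\psi_4+\vartheta d_0\norm{\p_s\psi}_4 .
\end{equation}
If $f\in L^2(I_4)$ and $\Ld(1_{I_4}f)=g$ on $I_3$ with $g\in H^1(I_3)$, then
\begin{equation}\label{localest}
\Lambda_0\norm f_1+d_0\norm{\p_sf}_1\lesssim\Theta:=\norm g_3+d_0\norm{\p_sg}_3+\norm f_4 .
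\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K1}, $\int_{I_4}\mc G(s,s')\,ds'=\Lambda_0Q(s)+O(1)$ for $s\in I_3$. By Minkowski's inequality, the remaining term $\int_{I_4}\mc G\,(\psi(s')-\psi(s))\,ds'$ has norm at most
\[
C\int_0^{d_0}\min\big(\norm\psi_4,\,z\norm{\p_s\psi}_4\big)\frac{dz}z .
\]
Splitting at $z=\vartheta d_0$ gives \eqref{consist}.

For \eqref{localest}, note that $f\in H^1(I_3)$, since the integral term in the equation is smooth there. Take cutoffs $0\le\chi_i\le1$ at scale $d_0$, $i=1,2$, with $\chi_i=1$ on $I_i$ and support in $I_{i+1}$. Let $\varphi=\chi_1f$. On $I_3$,
\[
g_1:=\Ld\varphi=\chi_1g+\int_{I_4}\frac{\chi_1(s')-\chi_1(s)}{s'-s}\,(s'-s)\mc G(s,s')f(s')\,ds' .
\]
The difference quotient is $O(d_0^{-1})$, with derivative $O(d_0^{-2})$. Schur's test and the second bound in \eqref{K2} therefore give $\norm{g_1}_3+d_0\norm{\p_sg_1}_3\lesssim\Theta$.

Let $\psi=\Lambda_0^{-1}Q^{-1}\chi_2g_1$. By \eqref{consist} with $\vartheta=1$,
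\[
\Ld(\varphi-\psi)=(1-\chi_2)g_1+O(\Theta/\Lambda_0)
\]
in the norm $\norm\cdot_3$. Test this equation with $\varphi-\psi$. Since $\chi_2=1$ on the support of $\varphi$, the first term on the right contributes
\[
-\Lambda_0^{-1}\int\chi_2(1-\chi_2)\,g_1\cdot Q^{-1}g_1\le0 .
\]
Hence \eqref{coercive} gives $\norm{\varphi-\psi}_3\lesssim\Theta/\Lambda_0$, and so $\norm\varphi_3\lesssim\Theta/\Lambda_0$.

Finally, the first bound in \eqref{K2} gives
\[
\big\|\Ld\p_s\varphi-\p_sg_1\big\|_3\lesssim\Lambda_0\norm\varphi_3/d_0\lesssim\Theta/d_0 .
\]
Testing with $\p_s\varphi$ and using \eqref{coercive} yields $d_0\norm{\p_s\varphi}_3\lesssim\Theta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:1D}: solution near a vertex}\label{sec:vertexproof}

\begin{proof}
\emph{Step 1: a global bound.} Let $\psi=L^{-1}Q^{-1}u$, and recall that $u$ is bounded in $C^{1/2}$. We claim that
\begin{equation}\label{global}
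\abs{\Ld\psi-u}\lesssim(1+\abs{\log d})/L\quad\text{on }\Gamma .
\end{equation}
For $d\ge\eta$, use \eqref{K1} where $\abs{s-s'}\le d/2$ and \eqref{sep} elsewhere, together with $\Lambda=L+O(1+\abs{\log d})$. For $d<\eta$, we have $\int\abs{\mc G}\,ds'\lesssim L$, so the left side is $O(1)$, while $\abs{\log d}\ge L$. By \eqref{global} and \eqref{coercive},
\begin{equation}\label{fglobal}
\norm f_{L^2(\Gamma)}\lesssim1/L .
\end{equation}
On any set $\{d\ge c\}$, Lemma \ref{lem:local} then gives $\norm{\p_sf}_{L^2}\lesssim1$.

\emph{Step 2: dyadic quantities.} Fix a vertex $q$ and write $m=m(q)$. Let $d_j=2^j\eta$ for $0\le j\le J$, where $d_J$ is comparable to a small constant depending on $\Gamma$. Let $\Gamma_j$ be the set of points within arclength $d_j$ of $q$. Put $\mc S_0=\Gamma_0$ and $\mc S_j=\Gamma_j\setminus\Gamma_{j-1}$, and write $\norm g_{\mc S_j}^2=d_j^{-1}\int_{\mc S_j}\abs g^2$. Let
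\[
\Lambda_j=1+j\beta\log2,\qquad\Phi_j=(\Lambda_j/L)^\gamma,\qquad\omega_j=(1+\log\Lambda_j)/\Lambda_j .
\]
We will often use
\begin{equation}\label{slow}
\Lambda_k/\Lambda_j\le1+\abs{k-j},\qquad L/\Lambda_j\lesssim1+\abs{\log d_j}.
\end{equation}
Define
\begin{gather*}
M_j=\norm f_{\mc S_j},\qquad N_j^2=\sum_{k\le j}2^{k-j}M_k^2,\qquad H_j=\sum_{j<k\le J}2^{j-k}M_k+\frac{d_j}L,\\
F_j=u(q)-\int_{\Gamma\setminus\Gamma_j}G(X'-q)f(s')\,ds',\qquad Z_j=\abs{F_j}+H_j+d_j^{1/2}.
\end{gather*}
Note that $Z_j$ involves $f$ only outside $\Gamma_j$. By \eqref{fglobal}, $F_J=u(q)+O(1/L)$ and $Z_J\asymp1$.

Let $j<J$, let $s$ be within arclength $\frac32d_j$ of $q$, and let $s'\notin\Gamma_{j+1}$. Set $P=\abs{X'-q}$. Since $\beta\ge\frac12$ and $P\gtrsim\eta$, we have $r'^2\lesssim\eta P$. Also $r\lesssim d_j$. So \eqref{Gbounds} gives
\begin{equation}\label{far}
\abs{\mc G(s,s')-G(X'-q)}\lesssim d_jP^{-2},\qquad\text{and}\qquad\abs{\p_s\mc G(s,s')}\lesssim P^{-2}\ \text{ if }d(s)\asymp d_j .
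\end{equation}
By \eqref{fglobal}, the integral of $d_jP^{-2}\abs{f(s')}$ over $\Gamma\setminus\Gamma_{j+1}$ is $O(H_j)$.

\emph{Step 3: a first bound.} On $\Gamma_j$ we have $\Ld(1_{\Gamma_j}f)=u-\int_{\Gamma\setminus\Gamma_j}\mc Gf$. The right side has $L^2(\Gamma_j)$ norm $O(d_j^{1/2}Z_j)$. This follows from \eqref{far}, from $\abs{u-u(q)}\lesssim d_j^{1/2}$, and, for $s'\in\mc S_{j+1}$, from Hilbert's inequality applied to $\abs{\mc G}\lesssim((d_j-d)+(d'-d_j))^{-1}$. Thus \eqref{coercive} gives
\begin{equation}\label{Nj}
N_j\lesssim Z_j,\qquad0\le j<J .
\end{equation}

Next let $1\le j<J$ and $s_0\in\mc S_j$, so that $I_4\subset\Gamma_{j+1}$. On $I_3$ we have $\Ld(1_{I_4}f)=g$, where $g=u-\int_{\Gamma\setminus I_4}\mc Gf$. For $s\in I_3$ and $s'\in\Gamma_{j+1}\setminus I_4$, we have $\abs{\mc G}+d_j\abs{\p_s\mc G}\lesssim d_j^{-1}$. Together with \eqref{far}, this gives
\begin{equation}\label{incident}
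g=F_j+(u-u(q))+\tilde g,\qquad\abs{\tilde g}+d_j\abs{\p_s\tilde g}\lesssim N_j+H_j\quad\text{on }I_3 .
\end{equation}
By \eqref{Nj}, the quantity $\Theta$ in Lemma \ref{lem:local} is $O(Z_j)$. Covering $\mc S_j$ by a bounded number of intervals $I_1$, we obtain
\begin{equation}\label{first}
M_j\lesssim Z_j/\Lambda_j,\qquad d_j\norm{\p_sf}_{\mc S_j}\lesssim Z_j .
\end{equation}
The first bound also holds for $j=0$, by \eqref{Nj}, and for $j=J$, by \eqref{fglobal}.

Now $\abs{F_{j-1}-F_j}\lesssim M_j$ and $H_{j-1}=\frac12(H_j+M_j)$. Therefore
\begin{equation}\label{Zrec}
Z_{j-1}\le(1+C/\Lambda_j)Z_j .
\end{equation}
Iterating, $Z_k\lesssim(1+j-k)^CZ_j$ for $k\le j$. Inserting this and \eqref{first} into the definition of $N_j$ improves \eqref{Nj} to $N_j\lesssim Z_j/\Lambda_j$.

\emph{Step 4: the recursion.} Let $K_j=\max_{j\le k\le J}Z_k/\Phi_k$, and note that $K_j\gtrsim1$. By Step 3 and \eqref{slow},
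\begin{equation}\label{small}
N_j+H_j\lesssim K_j\Phi_j/\Lambda_j .
\end{equation}
Let $2\le j\le J-2$ and $s_0\in\mc S_j$. Then $I_4\subset\mc S_{j-1}\cup\mc S_j\cup\mc S_{j+1}$, so \eqref{first} and \eqref{Zrec} give $\Lambda_j\norm f_4+d_j\norm{\p_sf}_4\lesssim K_j\Phi_j$. Apply \eqref{consist} to $f$ with $\vartheta=1/\Lambda_j$. Using \eqref{incident} and \eqref{small}, we find
\begin{equation}\label{second}
\big\|\Lambda_jQf-F_j-(u-u(q))\big\|_{\mc S_j}\lesssim K_j\Phi_j\omega_j .
\end{equation}
On $\mc S_j$ we have $G(X-q)=Q/(2d)+O(1)$, and $\int_{\mc S_j}ds/d=m\log2$. Hence
\[
F_{j-1}=F_j-\int_{\mc S_j}G(X-q)f\,ds=\Big(1-\frac{m\log2}{2\Lambda_j}\Big)F_j+O\bigg(\frac{K_j\Phi_j(\omega_j+d_j)+d_j^{1/2}}{\Lambda_j}\bigg).
\]
The choice $\gamma=m/(2\beta)$ gives
\[
\frac{\Phi_{j-1}}{\Phi_j}=1-\frac{m\log2}{2\Lambda_j}+O(\Lambda_j^{-2}).
\]
Dividing, and using \eqref{slow}, we arrive at
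\begin{equation}\label{rec}
\abs{\frac{F_{j-1}}{\Phi_{j-1}}-\frac{F_j}{\Phi_j}}\lesssim K_j\sigma_j,\qquad\sigma_j:=\frac{\omega_j}{\Lambda_j}+\frac{d_j^{1/4}}L .
\end{equation}
This also holds for $j\in\{1,J-1,J\}$, where the left side is $O(K_j/\Lambda_j)$ and $\sigma_j\gtrsim1/\Lambda_j$. Moreover $\sum_{k>j}\sigma_k\lesssim\omega_j\lesssim1$.

Summing \eqref{rec}, and using \eqref{small} and $d_j^{1/2}\lesssim\Phi_j$, we obtain
\[
K_j\le C+C\sum_{k>j}\sigma_kK_k+CK_j/\Lambda_j .
\]
For $j\ge j_0$, with $j_0$ independent of $\epsilon$, the last term can be absorbed. The discrete Gr\"onwall inequality then gives $K_j\lesssim1$. For $j<j_0$ the same bound follows from \eqref{Zrec}.

\emph{Step 5: conclusion.} Now \eqref{rec} gives $F_j=\Phi_j\big(u(q)+O(\omega_j)\big)$. On $\mc S_j$ we also have
\[
\abs{(1-\Phi_j)(u-u(q))}\lesssim d_j^{1/2}(1+\abs{\log d_j})/L\lesssim\Phi_j/\Lambda_j .
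\]
So \eqref{second} becomes $\norm{\Lambda_jQf-\Phi_ju}_{\mc S_j}\lesssim\Phi_j\omega_j$. Since $\Lambda=\Lambda_j+O(1)$ on $\mc S_j$, this proves \eqref{1Dlaw}.

For \eqref{starbound}, use \eqref{first} with $Z_j\lesssim\Phi_j$ near the vertices and Step 1 elsewhere. On $\mc S_j$, $j\ge1$, we have $d_j(r/d)^2\asymp\eta\,2^{j(1-2\beta)}$. Therefore
\[
\norm{\chi f}_*^2+\norm{(1-\chi)f}_{L^2}^2\lesssim\epsilon^2L^2+\sum_q\sum_{j=0}^J\eta\,2^{j(1-2\beta)}\Lambda_j^2\Big(\frac{\Lambda_j}L\Big)^{m(q)/\beta}.
\]
If $\beta>\frac12$, the right side is $O(\eta L^{-m_*/\beta})$. If $\beta=\frac12$, it is $O(\epsilon^2L^3)$.
\end{proof}

\section{The Stokes problem}\label{sec:3D}

In this section $d,d'\ge R\eta$. Fix a small constant $c_0$, and call $s'$ \emph{near} $s$ if they lie on one edge and $\abs{s'-s}\le c_0d$. We choose $R_0$ so that $r/d$ is much smaller than $c_0$ and than the constant in \eqref{sep}. For $\varphi\in H_0^1(\Gamma_\epsilon)$ let
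\[
\mc M_\varphi(s)=\sup_{0<\abs z\le c_0d}\frac{\abs{\varphi(s+z)-\varphi(s)}}{\abs z},\qquad
\mc E(s)=\Lambda\Big(\mc M_\varphi+\frac{\abs\varphi}d\Big)+\int_\Gamma\frac{\abs{\varphi(s')}}{(d+d')^2}\,ds' .
\]
Then
\begin{equation}\label{Ebound}
\norm{r\mc E}_{L^2(\{d\ge R\eta\})}\lesssim\norm\varphi_* .
\end{equation}
For $\mc M_\varphi$ this is the Hardy--Littlewood maximal inequality on each dyadic interval. For the integral it is Hilbert's inequality applied to $(r/d)\varphi$, because $(r/r')d'\lesssim d+d'$.

\subsection{Proof of Lemma \ref{lem:inside}: flow inside the body}

\begin{proof}
Let $(V_s,P_s)$ be the flow generated by the constant force $\varphi(s)$, spread uniformly over the infinite cylinder of radius $r(s)$ about the tangent line at $s$. By Appendix \ref{app:straight}, $\nabla V_s$ and $P_s$ vanish inside this cylinder. We claim that for $y=X(s)+r(s)\xi$ with $\xi\perp t(s)$, $\abs\xi\le2$ and $\abs\xi\ne1$,
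\begin{equation}\label{pointwise}
\abs{\nabla U^\varphi(y)-\nabla V_s(y)}+\abs{p^\varphi(y)-P_s(y)}\lesssim\big(1+\big|\log\abs{\abs\xi-1}\big|\big)\,\mc E(s).
\end{equation}

Both quantities are given by kernels $\mc K$ that are homogeneous of degree $-2$ and smooth away from the origin. Points $s'$ not near $s$ contribute at most the integral in $\mc E$. The part of the straight cylinder with $\abs z>c_0d$ contributes $O(\abs{\varphi(s)}/d)$. For $\abs z\le c_0d$, put
\[
y_1=y-Y(s+z,\theta),\qquad y_0=r\xi-zt-r\nu(s,\theta).
\]
Then $\abs{y_0}^2=z^2+r^2\abs{\xi-\nu}^2$ and $\abs{y_1-y_0}\lesssim\abs z(\abs z+r)/d$. The last quantity is a small multiple of $\abs{y_0}$, so
\[
\abs{\mc K(y_1)\varphi(s+z)-\mc K(y_0)\varphi(s)}\lesssim\frac{\mc M_\varphi(s)}{\abs{y_0}}+\frac{\abs{\varphi(s)}}d\Big(\frac1{\abs{y_0}}+\frac r{\abs{y_0}^2}\Big).
\]
Integrating in $z$ and averaging in $\theta$, the term $\abs{y_0}^{-1}$ gives $O(\Lambda)$. The term $r\abs{y_0}^{-2}$ gives at most $\pi\fint\abs{\xi-\nu}^{-1}d\theta$, which is bounded by a multiple of the logarithmic factor in \eqref{pointwise}. This proves the claim.

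The logarithm is square integrable in $\xi$, so \eqref{pointwise} and \eqref{Ebound} give the required bound on $T$. The ball $B(q,2R\eta)$ is at distance $\gtrsim d'$ from each circle $Y(s',\cdot)$ with $s'\in\Gamma_\epsilon$. In this ball, therefore,
\[
\abs{\nabla U^\varphi}+\abs{p^\varphi}\lesssim\int\frac{\abs\varphi}{d^2}\le\norm\varphi_*\Big(\int_{\Gamma_\epsilon}\frac{ds}{r^2d^2}\Big)^{1/2}\lesssim\eta^{-3/2}\norm\varphi_* .
\]
The ball has volume $O(\eta^3)$, which completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:diff}: difference of the two operators}

\begin{proof}
We have $(\Ld-\Lo)\varphi=(\log\delta-\frac12)Q\varphi+\int\mc D(s,s')\varphi(s')\,ds'$, where
\[
\mc D(s,s')=\mc G(s,s')-\fint\!\!\fint G\big(Y(s,\theta)-Y(s',\theta')\big)\,d\theta\,d\theta'=\mc D(s',s).
\]

\emph{Distant points.} Suppose $s,s'$ lie on different edges, or $\abs{s-s'}\ge c_0d/2$. Since $\nu$ has mean zero, Taylor's formula and \eqref{Gbounds} give $\abs{\mc D}\lesssim(r^2+r'^2)(d+d')^{-3}$. Hence
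\begin{equation}\label{Dfar}
\frac dr\,\abs{\mc D(s,s')}\,\frac{d'}{r'}\lesssim\frac1{d+d'} .
\end{equation}
By Hilbert's inequality and $r\lesssim d$, such pairs satisfy both bounds of the lemma.

\emph{Near points.} Fix $s$. We connect the fiber to its tangent cylinder by setting, for $\abs\lambda\le1$ and $\abs z\le c_0d$,
\begin{gather*}
X_\lambda=z\int_0^1t(s+\lambda\tau z)\,d\tau,\qquad w_\lambda=r(s+\lambda z)\nu(s+\lambda z,\theta')-r(s)\nu(s,\theta),\\
a_\lambda=a(s,s+\lambda z),\qquad\mc D_\lambda(z)=G_{a_\lambda}(X_\lambda)-\fint\!\!\fint G(X_\lambda+w_\lambda)\,d\theta\,d\theta' .
\end{gather*}
Then $\mc D_1(z)=\mc D(s,s+z)$, and $\mc D_0$ is the kernel for the straight cylinder. For $j=0,1,2$,
\[
\abs{\p_\lambda^jX_\lambda}\lesssim\abs z(\abs z/d)^j,\qquad\abs{\p_\lambda^jw_\lambda}+\abs{\p_\lambda^ja_\lambda}\lesssim r(\abs z/d)^j .
\]
We claim that
\begin{equation}\label{Dnear}
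\abs{\p_\lambda^j\mc D_\lambda(z)}\lesssim\Big(\frac{\abs z+r}d\Big)^j\frac{r^2}{(\abs z+r)^3}\log\Big(2+\frac r{\abs z}\Big),\qquad j=0,1,2 .
\end{equation}
If $\abs z\le8r$, then $\abs{X_\lambda+w_\lambda}\asymp\abs z+r\abs{\nu(s,\theta)-\nu(s,\theta')}$, and we differentiate the two terms of $\mc D_\lambda$ separately. If $\abs z\ge8r$, we use that $w_\lambda$ has mean zero to write
\[
\mc D_\lambda=a_\lambda^2\int_0^1(\p_{a^2}G)_{\sqrt\tau a_\lambda}(X_\lambda)\,d\tau-\fint\!\!\fint\int_0^1(1-\tau)\,\nabla^2G(X_\lambda+\tau w_\lambda)[w_\lambda,w_\lambda]\,d\tau\,d\theta\,d\theta' .
\]
Each term is $O(r^2\abs z^{-3})$, and each $\lambda$-derivative gains a factor $\abs z/d$. This proves \eqref{Dnear}.

Replacing $(\lambda,z,\theta,\theta')$ by $(-\lambda,-z,\theta+\pi,\theta'+\pi)$ changes the signs of $X_\lambda$ and $w_\lambda$ and preserves $a_\lambda$. Since $G_a$ is even, $\mc D_{-\lambda}(-z)=\mc D_\lambda(z)$. Thus $\mc I(\lambda)=\int_{\abs z\le c_0d}\mc D_\lambda\,dz$ is even in $\lambda$, and $\mc I'(0)=0$. By \eqref{Dnear} with $j=2$, we get $\abs{\mc I(1)-\mc I(0)}\lesssim(r/d)^2\Lambda$. By \eqref{straightconst} and \eqref{Dnear} with $j=0$, we get $\mc I(0)=-(\log\delta-\frac12)Q+O(r^2/d^2)$. The local term and the near points therefore contribute
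\begin{equation}\label{nearpart}
O\Big(\frac{r^2}{d^2}\Lambda\abs{\varphi(s)}\Big)+\int_{\abs z\le c_0d}\mc D(s,s+z)\big(\varphi(s+z)-\varphi(s)\big)\,dz .
\end{equation}
The integral is $O(r\mc M_\varphi)$ by \eqref{Dnear}. With \eqref{Ebound}, this proves the $L^2$ bound.

For the bilinear bound, pair \eqref{nearpart} with $\psi$. The first term is $O(\norm\varphi_*\norm\psi_*)$. In the second, pairs for which $s'$ is near $s$ but $s$ is not near $s'$ have $\abs z\ge c_0d/2$, and are controlled by \eqref{Dfar}. The remaining pairs form a symmetric set, on which the integral equals
\[
-\frac12\iint\big(\psi(s')-\psi(s)\big)\cdot\mc D(s,s')\big(\varphi(s')-\varphi(s)\big)\,ds\,ds' .
\]
By \eqref{Dnear} this is $O\big(\int r^2\Lambda\,\mc M_\varphi\mc M_\psi\,ds\big)$, and \eqref{Ebound} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:err}: error estimate}

Let $\mc A(U,V)=2\int_{\R^3}E(U):E(V)$. On $D^{1,2}$ we have $\mc A(V,V)=\norm{\nabla V}_{L^2}^2+\norm{\dive V}_{L^2}^2$. The flow $U^\varphi$ satisfies
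\begin{equation}\label{weak}
\mc A(U^\varphi,V)=\langle\varphi,\overline V\rangle+\int_{\R^3}p^\varphi\dive V,\qquad V\in D^{1,2}.
\end{equation}

\begin{proof}
Normalize $[h]=[k]=1$, and note that $\epsilon\lesssim\rho$. Let $g=(\Ld)^{-1}v$, $\varphi=\chi f$ and $\psi=\chi g$.

\emph{Step 1: the flow.} Let $w=U_h-U^\varphi$, and let $B_\varrho$ be the fixed large ball of Appendix \ref{app:ext}. We show that
\begin{equation}\label{energy}
\norm{\nabla w}_{L^2(\R^3)}+\norm{p-p^\varphi}_{L^2(B_\varrho\setminus\Sigma^+)}\lesssim\rho .
\end{equation}
Put $w_0=h-U^\varphi$ on $\Sigma^+$. Lemmas \ref{lem:1D} and \ref{lem:inside} give $\norm{\nabla w_0}_{L^2(\Sigma^+)}\lesssim\rho$. On $\Gamma_\epsilon$,
\[
\overline{w_0}=u-\Lo\varphi=\Ld(f-\varphi)+(\Ld-\Lo)\varphi .
\]
So $\norm{\overline{w_0}}_{L^2(\Gamma_\epsilon)}\lesssim\rho$, by Proposition \ref{prop:coercive} and Lemmas \ref{lem:1D} and \ref{lem:diff}. By Lemma \ref{lem:ext}(b), $w_0$ has an extension $W\in D^{1,2}$ with $\norm{\nabla W}_{L^2}\lesssim\rho$ that is divergence free off $\Sigma^+$. It is divergence free on $\Sigma^+\setminus\Sigma$ as well, because $h$ is.

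In particular $U^\varphi+W$ is a competitor for \eqref{PDE}, so the minimizer $U_h$ exists and is unique. The field $w-W$ vanishes on $\Sigma$ and is divergence free. It is $\mc A$-orthogonal to $U_h$ by minimality, and to $U^\varphi$ by \eqref{weak}. Hence $\mc A(w,w)=\mc A(w,W)$, and $\norm{\nabla w}_{L^2}\lesssim\rho$.

For $V\in D^{1,2}$ vanishing on $\Sigma^+$, we have $\mc A(w,V)=\int(p-p^\varphi)\dive V$. Choosing $\dive V=(p-p^\varphi)1_{B_\varrho\setminus\Sigma^+}$ by Lemma \ref{lem:ext}(a) completes the proof of \eqref{energy}.

\emph{Step 2: the work.} Let $\tilde w=U_k-U^\psi$. Then
\[
\mc A(U_h,U_k)=\mc A(U^\varphi,U_k)+\mc A(U^\psi,U_h)-\mc A(U^\varphi,U^\psi)+\mc A(w,\tilde w).
\]
The last term is $O(\rho^2)$ by Step 1. By \eqref{weak} and Lemma \ref{lem:inside},
\[
\mc A(U^\varphi,U_k)=\langle\varphi,v\rangle+\int_\Sigma p^\varphi\dive k=\langle\varphi,v\rangle+O(\rho\epsilon),
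\]
and likewise $\mc A(U^\psi,U_h)=\langle\psi,u\rangle+O(\rho\epsilon)$. By Lemma \ref{lem:diff},
\[
\mc A(U^\varphi,U^\psi)=\langle\Lo\varphi,\psi\rangle=\langle\Ld\varphi,\psi\rangle+O(\rho^2).
\]
Finally, $\mc B(h,k)=\mc A(U_h,U_k)-2\int_\Sigma E(h):E(k)$, and the last integral is $O(\epsilon^2)$. Altogether,
\begin{align*}
\mc B(h,k)&=\langle\varphi,v\rangle+\langle\psi,u\rangle-\langle\Ld\varphi,\psi\rangle+O(\rho^2)\\
&=\langle f,v\rangle-\langle\Ld(f-\varphi),g-\psi\rangle+O(\rho^2).
\end{align*}
The middle term is $O(\rho^2)$ by Proposition \ref{prop:coercive} and \eqref{starbound}. This proves \eqref{work}.

\emph{Step 3: the force density.} We use the regularity theorem of Fabes, Kenig and Verchota \cite[\S4]{FKV}. Let $\mc O$ be a bounded Lipschitz domain with connected boundary, and let $(Z,\pi)$ be an $H^1$ Stokes flow in $\mc O$ whose trace is in $H^1(\p\mc O)$. Then $\nabla Z$ and $\pi$ have boundary values in $L^2$, and
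\[
\norm{\nabla Z}_{L^2(\p\mc O)}+\Big\|\pi-\fint_{\mc O}\pi\Big\|_{L^2(\p\mc O)}\le C\norm{\nabla_{\rm tan}Z}_{L^2(\p\mc O)},
\]
where $C$ depends only on the Lipschitz character of $\mc O$.

Fix $s_0$ with $d(s_0)\ge4R\eta$, and let $r_0=r(s_0)$. For $\frac32\le\tau\le2$ define
\[
\mc O_\tau=\{X(s)+r(s)\xi:\ \abs{s-s_0}<\tau r_0,\ \xi\perp t(s),\ 1<\abs\xi<\tau\}.
\]
After rescaling by $r_0$, these are uniformly Lipschitz solid tori. Let $(V,P)$ be the exterior formula \eqref{2Dflow} for $(V_{s_0},P_{s_0})$, which is a smooth Stokes flow away from the axis. Set $Z=U_h-V$ and $\pi=p-P$. Let $\mc W_0$ be the part of $\mc W$ with $\abs{s-s_0}<2r_0$, and let $\mc W_1$ be the part with $\abs{s-s_0}<r_0$. Applying the theorem in $\mc O_\tau$ and averaging in $\tau$ gives
\begin{equation}\label{rellich}
r_0\int_{\mc W_1}\big(\abs{\nabla Z}^2+\abs\pi^2\big)\lesssim\int_{\mc O_2}\big(\abs{\nabla Z}^2+\abs\pi^2\big)+r_0\int_{\mc W_0}\abs{\nabla_{\rm tan}Z}^2 .
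\end{equation}

After rescaling by $r_0$, the surface $\mc W_0$ is within $O(r/d)$ of the straight cylinder in $C^1$. On that cylinder $V$ is constant and its total traction per cross section is $\varphi(s_0)$. Also $\abs{\varphi(s)-\varphi(s_0)}\lesssim r\mc M_\varphi(s)$. So \eqref{2Dflow} gives, for $\abs{s-s_0}<2r_0$,
\begin{gather*}
\abs{\nabla V_s-\nabla V}+\abs{P_s-P}\lesssim\mc E(s)\quad\text{on the cross section of $\mc O_2$ at }s,\\
\abs{\nabla_{\rm tan}V}\lesssim\mc E(s)\quad\text{on }\mc W_0,\qquad
\int_0^{2\pi}\big(2E(V)-P\Id\big)n\,\mc J\,d\theta=\varphi(s)+O\big(r\mc E(s)\big).
\end{gather*}
Combining these bounds with \eqref{pointwise} and \eqref{rellich}, we obtain
\[
\int_{\abs{s-s_0}<r_0}\abs{f_\epsilon-\varphi}^2\lesssim\int_{\mc O_2}\big(\abs{\nabla w}^2+\abs{p-p^\varphi}^2\big)+\int_{\abs{s-s_0}<2r_0}r^2\mc E^2+\int_{\mc W_0}r\abs{\nabla_{\rm tan}h}^2 .
\]
Sum over a covering of $\{d\ge4R\eta\}$ with bounded overlap. By \eqref{energy}, \eqref{Ebound} and \eqref{starbound}, the total is $O(\rho^2)$. Since $\varphi=f$ on this set, \eqref{L2} follows.
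\end{proof}

\subsection{Proof of Corollary \ref{cor:rigid} and Theorems \ref{thm:vertex} and \ref{thm:sharp}: rigid bodies, vertex law and optimality}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Let $h=V+\Omega\times y$ with $\abs V+\abs\Omega=1$, so that $u=h\circ X$. Since $\Gamma$ is not contained in a line, $\norm u_{L^2}\gtrsim1$. With $\psi=L^{-1}Q^{-1}u$, the bounds \eqref{global} and \eqref{fglobal} give
\[
\langle f,u\rangle=\langle u,\psi\rangle+\langle f,u-\Ld\psi\rangle\ge c/L-C/L^2 .
\]
Thus $\mc R^\delta\gtrsim1/L$, while $\abs{\mc R-\mc R^\delta}\lesssim\rho^2$ by \eqref{work}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
The estimate \eqref{vertexest} follows from \eqref{L2} and \eqref{1Dlaw}. Its first term is at least $\Lambda_D^{\gamma-2}L^{-\gamma}$. If $\alpha<\frac12$ and $m(q)=m_*$, then
\[
\rho/\sqrt D=(\eta/D)^{1/2}L^{-\gamma}\lesssim\Lambda_D^{\gamma-2}L^{-\gamma}.
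\]
In every case $\rho^2\le\eta L^3$. So if $D\ge\eta L^{2\gamma+7}$, then $\rho/\sqrt D\le L^{-\gamma-2}\lesssim\Lambda_D^{\gamma-2}L^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We work with $R=R_0$, so that no constant depends on $K$. Let $U_1,U_2$ be the flows about $\Sigma_1,\Sigma_2$ with velocity $u_0$. The field $U_2-U_1$ is divergence free and vanishes on $\Sigma_1$, so it is $\mc A$-orthogonal to $U_1$. Since $U_2$ is constant in $B=B(q,K\eta)$,
\begin{equation}\label{gap}
\mc B_{\Sigma_2}(u_0,u_0)-\mc B_{\Sigma_1}(u_0,u_0)=\norm{\nabla(U_2-U_1)}_{L^2}^2\ge\norm{\nabla U_1}_{L^2(B)}^2 .
\end{equation}

Choose an edge at $q$, and let $t_q$ and $Q_q$ be the values of $t$ and $Q$ at its endpoint. Let $s_1$ be the point of this edge with $d(s_1)=K\eta/2$. For a small fixed $c$, choose a divergence free $\Psi\in C_c^\infty(B(0,c))$ with
\[
\int_\R\Psi(zt_q)\cdot Q_q^{-1}u_0\,dz=1 .
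\]
This is possible because a nonzero constant vector density on a line is not a gradient. The field $V(y)=\Psi\big((y-X(s_1))/(K\eta)\big)$ is supported in $B$, meets only the chosen fiber, and satisfies $\norm{\nabla V}_{L^2}\asymp(K\eta)^{1/2}$. Along this fiber,
\[
\overline V(s)=\Psi\big((s-s_1)t_q/(K\eta)\big)+O(K^{-\beta}+K\eta).
\]
Let $\varphi=\chi(\Ld)^{-1}u_0$. For $K$ large and then $\epsilon$ small, \eqref{weak} and \eqref{1Dlaw} give
\[
\mc A(U^\varphi,V)=\langle\varphi,\overline V\rangle\gtrsim K\eta\,(\log K)^{\gamma-1}L^{-\gamma}.
\]
Here $\rho=\eta^{1/2}L^{-\gamma}$, so $\norm{\nabla U^\varphi}_{L^2(B)}\gtrsim K^{1/2}(\log K)^{\gamma-1}\rho$. By \eqref{energy},
\[
\norm{\nabla U_1}_{L^2(B)}\ge\big(cK^{1/2}(\log K)^{\gamma-1}-C\big)\rho\ge\rho
\]
once $K$ is large. Now apply \eqref{gap}.
\end{proof}

\appendix

\section{The straight cylinder}\label{app:straight}

Consider a constant force $\varphi=\varphi_tt+\varphi_\perp$ per unit length, spread uniformly over a cylinder of radius $r$ with axis along $t$. Let $y\perp t$ be the transverse position and $\hat y=y/\abs y$. The two-dimensional Stokeslet is biharmonic, so for $\abs y>r$ its mean over the circle is obtained by applying $1+\frac{r^2}4\Delta$. Up to a constant velocity, this gives
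\begin{equation}\label{2Dflow}
\begin{aligned}
V&=-\frac{\log\abs y}{2\pi}\varphi_tt+\frac1{4\pi}\big(\hat y\hat y^{\rm T}-\log\abs y\,\Id\big)\varphi_\perp+\frac{r^2}{8\pi\abs y^2}\big(\Id-2\hat y\hat y^{\rm T}\big)\varphi_\perp,\\
P&=\frac{y\cdot\varphi_\perp}{2\pi\abs y^2}.
\end{aligned}
\end{equation}
This velocity is constant on $\abs y=r$, so the flow inside the cylinder is constant. The interior pressure vanishes, because the mean of $(y-y')/\abs{y-y'}^2$ over $\abs{y'}=r$ is zero for $\abs y<r$. The exterior traction is therefore $\varphi/(2\pi r)$.

Next, for $w\perp t$ and $\ell\to\infty$,
\begin{align*}
8\pi\int_{-\ell}^\ell G(zt+w)\,dz&=2\log(2\ell/\abs w)(\Id+tt^{\rm T})-2tt^{\rm T}+2\hat w\hat w^{\rm T}+o(1),\\
8\pi\int_{-\ell}^\ell G_{\delta r}(zt)\,dz&=2\log\big(2\ell/(\delta r)\big)(\Id+tt^{\rm T})+2(\Id-tt^{\rm T})+o(1).
\end{align*}
Let $w$ be the difference of two independent uniform points on the circle of radius $r$. Then $\log\abs w$ has mean $\log r$, and $2\hat w\hat w^{\rm T}$ has mean $\Id-tt^{\rm T}$. Averaging the first formula and subtracting it from the second, we get
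\begin{equation}\label{straightconst}
\int_\R\mc D_0(z)\,dz=\frac{1-2\log\delta}{8\pi}(\Id+tt^{\rm T})=-\big(\log\delta-\tfrac12\big)Q .
\end{equation}
This identity determines the local term in \eqref{model}.

\section{Uniform extension and divergence estimates}\label{app:ext}

Fix a ball $B_\varrho$ centered at the origin such that $B_{\varrho/4}$ contains $\Gamma$.

\begin{lemma}\label{lem:ext}
The following hold with constants independent of $\epsilon$.
\begin{enumerate}
\item[(a)] If $\zeta\in L^2$ is supported in $B_\varrho\setminus\Sigma^+$, there is $V\in D^{1,2}$ with $V=0$ on $\Sigma^+$, $\dive V=\zeta$, and $\norm{\nabla V}_{L^2}\lesssim\norm\zeta_{L^2}$.
\item[(b)] Every $w\in H^1(\Sigma^+)$ has an extension $W\in D^{1,2}$ with $\dive W=0$ off $\Sigma^+$ and
\[
\norm{\nabla W}_{L^2}\lesssim\norm{\nabla w}_{L^2(\Sigma^+)}+\norm{\overline w}_{L^2(\Gamma_\epsilon)} .
\]
\end{enumerate}
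\end{lemma}

\begin{proof}
(a) A bounded domain is a John domain if every point can be joined to a fixed center by a path along which the distance to the boundary is at least $c$ times the length traveled. On such a domain, $\dive V=\zeta$ has a solution in $H_0^1$ for every $\zeta\in L^2$ of mean zero. This solution satisfies $\norm{\nabla V}_{L^2}\le C\norm\zeta_{L^2}$, with $C$ depending only on $c$ \cite{ADM,DRS}.

The domain $B_\varrho\setminus\Sigma^+$ is John uniformly in $\epsilon$. From a point within $cd(s)$ of $X(s)$, with $s\in\Gamma_\epsilon$, follow the normal ray out to distance $cd(s)$. This is allowed because $\p_sr$ is small. Within $6R\eta$ of a vertex, the domain rescaled by $\eta$ is connected and uniformly Lipschitz, so we can reach a point at distance $\gtrsim\eta$ from $\Sigma^+$. After either move, the distance to $\Sigma^+$ is comparable to the distance to the nearest vertex $q$. The remaining points near $\Gamma$ have this property already. If that distance is small, continue along the ray from $q$. The property is preserved, since the edges are nearly straight near $q$. Points near $\p B_\varrho$ move radially inward. We end in a compact subset of the connected set $B_\varrho\setminus\Gamma$ that does not depend on $\epsilon$.

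To remove the mean of $\zeta$, let $V_0$ be $y/(4\pi\abs y^3)$ multiplied by a smooth cutoff that vanishes in $B_{\varrho/2}$ and equals one outside $B_\varrho$. Then $\int\dive V_0=1$. Apply the cited theorem to $\zeta-(\int\zeta)\dive V_0$, and add $(\int\zeta)V_0$.

(b) Cover $\Sigma^+$ by cells with bounded overlap. At each vertex take the ball together with the parts of $T$ with $d\le5R\eta$, a cell of size $\ell=\eta$. Elsewhere take segments of $T$ of length comparable to $\ell=r$. After rescaling by $\ell$, each cell $\mc C$ is connected and uniformly Lipschitz. Its boundary contains the circles over an interval $I\subset\Gamma_\epsilon$ of length $\asymp\ell$. By the Poincar\'e and trace inequalities,
\[
\ell^{-2}\norm w_{L^2(\mc C)}^2\lesssim\norm{\nabla w}_{L^2(\mc C)}^2+\norm{\overline w}_{L^2(I)}^2 .
\]
Extend $w$ from each cell, and glue the extensions with a partition of unity whose gradients are $O(1/\ell)$. This gives an extension supported in $B_\varrho$ with the stated bound. Its divergence off $\Sigma^+$ is then removed using (a).
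\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, Solutions of the divergence operator on John domains, \emph{Adv. Math.} 206 (2006).

\bibitem{ACOOT} H. I. Andersson, E. Celledoni, L. Ohm, B. Owren and B. K. Tapley, An integral model based on slender body theory, with applications to curved rigid fibers, \emph{Phys. Fluids} 33 (2021).

\bibitem{batchelor} G. K. Batchelor, Slender-body theory for particles of arbitrary cross-section in Stokes flow, \emph{J. Fluid Mech.} 44 (1970).

\bibitem{CFM} R. Cortez, L. Fauci and A. Medovikov, The method of regularized Stokeslets in three dimensions: analysis, validation, and application to helical swimming, \emph{Phys. Fluids} 17 (2005).

\bibitem{CN} R. Cortez and M. Nicholas, Slender body theory for Stokes flows with regularized forces, \emph{Commun. Appl. Math. Comput. Sci.} 7 (2012).

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, A decomposition technique for John domains, \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010).

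\bibitem{FKV} E. B. Fabes, C. E. Kenig and G. C. Verchota, The Dirichlet problem for the Stokes system on Lipschitz domains, \emph{Duke Math. J.} 57 (1988).

\bibitem{geer} J. Geer, Stokes flow past a slender body of revolution, \emph{J. Fluid Mech.} 78 (1976).

\bibitem{gotz} T. G\"otz, \emph{Interactions of fibers and flow: asymptotics, theory and numerics}, doctoral thesis, Universit\"at Kaiserslautern, 2000.

\bibitem{HPS} R. M. H\"ofer, C. Prange and F. Sueur, Motion of several slender rigid filaments in a Stokes flow, \emph{J. \'Ec. polytech. Math.} 9 (2022).

\bibitem{jackson} J. D. Jackson, Charge density on thin straight wire, revisited, \emph{Amer. J. Phys.} 68 (2000).

\bibitem{johnson} R. E. Johnson, An improved slender-body theory for Stokes flow, \emph{J. Fluid Mech.} 99 (1980).

\bibitem{KR} J. B. Keller and S. I. Rubinow, Slender-body theory for slow viscous flow, \emph{J. Fluid Mech.} 75 (1976).

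\bibitem{KL} L. Koens and E. Lauga, The boundary integral formulation of Stokes flows includes slender-body theory, \emph{J. Fluid Mech.} 850 (2018).

\bibitem{lawler} G. F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1991.

\bibitem{MMD} O. Maxian, A. Mogilner and A. Donev, Integral-based spectral method for inextensible slender fibers in Stokes flow, \emph{Phys. Rev. Fluids} 6 (2021).

\bibitem{maxwell} J. C. Maxwell, On the electrical capacity of a long narrow cylinder, and of a disk of sensible thickness, \emph{Proc. London Math. Soc.} 9 (1877--78).

\bibitem{MNP} V. Maz'ya, S. Nazarov and B. Plamenevskij, \emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Vol. II, Birkh\"auser, 2000.

\bibitem{rigid} Y. Mori and L. Ohm, An error bound for the slender body approximation of a thin, rigid fiber sedimenting in Stokes flow, \emph{Res. Math. Sci.} 7 (2020).

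\bibitem{inverse} Y. Mori and L. Ohm, Accuracy of slender body theory in approximating force exerted by thin fiber on viscous fluid, \emph{Stud. Appl. Math.} 147 (2021); arXiv:2008.06829.

\bibitem{closed} Y. Mori, L. Ohm and D. Spirn, Theoretical justification and error analysis for slender body theory, \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{free} Y. Mori, L. Ohm and D. Spirn, Theoretical justification and error analysis for slender body theory with free ends, \emph{Arch. Ration. Mech. Anal.} 235 (2020).

\bibitem{ohmreg} L. Ohm, Remarks on regularized Stokeslets in slender body theory, arXiv:2106.07842.

\bibitem{ohmFB} L. Ohm, A free boundary problem for an immersed filament in 3D Stokes flow, arXiv:2404.04737.

\bibitem{TS} A.-K. Tornberg and M. J. Shelley, Simulating the dynamics and interactions of flexible fibers in Stokes flows, \emph{J. Comput. Phys.} 196 (2004).

\end{thebibliography}

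\end{document}
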